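# Steering Codes for the Multiple-Access Channel with Entangled Transmitters

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical multiple-access channel (MAC) is studied in which the two transmitters, but not the receiver, hold an entangled state. Pereg, Deppe and Boche (2025) gave single-letter inner and outer bounds on the capacity region, together with a regularized formula. We strictly improve both bounds. The new bounds coincide on a class of channels for which no fixed number of letters in the regularized formula suffices. If the unassisted sum capacity is attained by inputs of full support, we show that entanglement increases it if and only if full cooperation does, and that the gain then has infinite slope in the entanglement rate. For the binary adder channel, the earlier bounds place the sum capacity between $1.5$ and $\log 3\approx1.585$; we place it between $1.5099$ and $1.5541$. Entanglement also increases the sum capacity of the Gaussian MAC at all positive powers. Finally, the sum capacity of the general MAC with entangled transmitters is shown to be uncomputable.

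## I. Introduction

Entanglement can raise the capacity of a network whose links are all classical. Quek and Shor [3] showed this for interference channels, and Leditzky et al. [2] for the multiple-access channel (MAC). The channels in [2] are built from nonlocal games, as are those in the later works of Seshadri et al. [4] and Nam et al. [5]. Yao and Jafar [6] obtained large gains when the transmitters also observe a channel state. For non-signaling assistance that includes the receiver, Fawzi and Fermé [7] found a gain on the binary adder channel, and Yao and Jafar [8] proved that the capacity region is the cut-set region. The gains in [7], [8] rely on more than entanglement between the transmitters. To our knowledge, it was not known whether such entanglement helps on the binary adder channel or on the Gaussian MAC.

Pereg, Deppe and Boche [1] treated the general MAC with entangled transmitters. In their single-letter scheme, the transmitters choose independent codewords, and each codeword symbol selects a measurement. The randomness of the outcomes reaches the decoder as noise. We show that on the adder channel this noise cancels any benefit of correlation.

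Here, the codewords are themselves measurement outcomes. Each transmitter uses a collective measurement to steer her outcome into a bin indexed by her message. The rate penalty is the information that the other transmitter's quantum system holds about that outcome. The state $\sqrt{1-\lambda}|00\rangle+\sqrt\lambda|11\rangle$ gives a correlation of order $\sqrt\lambda$ at a penalty of order $\lambda\log(1/\lambda)$. Hence weak entanglement helps whenever correlation on the optimal input support helps to first order. We complement this scheme with a new outer bound, which matches it on a class of channels.

Several ingredients come from earlier work. The penalty is of Gel'fand–Pinsker type [9], and the same quantity governs measurement compression [10], [11]. Building a channel code from privacy amplification and source coding follows Renes and Renner [12] and Yassaee et al. [13]. Our steering lemma adapts an argument of Jain, Pereszlényi and Yao [14] from parallel repetition. Noorzad, Effros and Langberg [15] obtained infinite-slope gains by perturbing independent inputs, with the help of a facilitator who sees both messages. The converse uses a conditionally independent copy, as in Zhang and Yeung [16].

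Sections II and III recall the known bounds and fix the model. Section IV states the results and works out three examples. Sections V–IX contain the proofs, and Section X discusses what remains open. The appendix evaluates the inner bound of [1] on two of the examples.

## II. Related Work

### A. Classical Notation

A MAC $W(y|x_1,x_2)$ has finite alphabets, except in Example 2. Its transmitters are Alice 1 and Alice 2, and its receiver is Bob. We write $x^n=(x[1],\dots,x[n])$, and $\bar k=3-k$ for $k\in\{1,2\}$. Logarithms are to base 2, and $h$ is the binary entropy function. The sum capacities without assistance and with full cooperation are

$$C(W)=\max_{p_{X_1}p_{X_2}}I(X_1X_2;Y),\qquad C_{\rm joint}(W)=\max_{p_{X_1X_2}}I(X_1X_2;Y).$$

For any output distribution $Q$ for which the terms are finite,

$$I(X_1X_2;Y)=\mathbb E\,D\big(W(\cdot|X_1,X_2)\,\|\,Q\big)-D(p_Y\|Q).\tag{1}$$

### B. Known Bounds

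Let Alice $k$ obtain $X_k$ by measuring her part of a shared state, with a measurement selected by auxiliary variables $(V_0,V_k)$. Consider the rate pairs with

$$R_1\le I(V_1;Y|V_0V_2),\quad R_2\le I(V_2;Y|V_0V_1),\quad R_1+R_2\le I(V_1V_2;Y|V_0).\tag{2}$$

Let $\mathcal R_{\rm ET}(W)$ be the union of these sets over all states, measurements and distributions $p_{V_0}p_{V_1|V_0}p_{V_2|V_0}$. Let $\mathcal O_{\rm ET}(W)$ be the same union with $p_{V_0V_1V_2}$ arbitrary.

**Theorem 1** (see [1]). The capacity region with entangled transmitters satisfies $\mathcal R_{\rm ET}(W)\subseteq\mathcal C_{\rm ET}(W)\subseteq\mathcal O_{\rm ET}(W)$. It equals the closure of $\bigcup_{\ell\ge1}\frac1\ell\mathcal R_{\rm ET}(W^\ell)$.

Taking $V_0$ constant and $V_k=X_k$ shows that $\mathcal O_{\rm ET}(W)$ contains the cut-set region. This is the closed set of pairs with $R_k\le I(X_k;Y|X_{\bar k})$ and $R_1+R_2\le I(X_1X_2;Y)$ for some $p_{X_1X_2}$.

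## III. Definitions

Quantum systems have finite but arbitrary dimension. The uniform state of a classical register $K$ is denoted by $\pi_K$. The standard facts that we use about entropy, fidelity and trace distance can be found in [17].

### A. Coding with Entangled Transmitters

**Definition 1.** A $(2^{nR_1},2^{nR_2},n)$ code has three components:

- a state $\Psi_{E_1E_2}$;
- for each $k$ and each message $m_k\in[1:2^{nR_k}]$, a POVM $\{F_k(x_k^n|m_k)\}_{x_k^n}$ on $E_k$, whose outcome Alice $k$ transmits;
- a decoder that maps $y^n$ to a message pair.

The region $\mathcal C_{\rm ET}(W)$ is the closure of the set of rate pairs achievable with vanishing error probability. Its largest sum rate is denoted by $C_{\rm ET}(W)$. We write $C_{\rm ET}(W,\theta)$ when the codes are limited to entanglement rate $\theta$, that is, $\dim E_k\le2^{n\theta}$.

*Remark 1.* We use the average error probability. The maximal error criterion gives the same rates, also with rate-limited entanglement, by [1, Appendix], which builds on Cai [18].

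### B. Configurations

**Definition 2.** A *configuration* consists of a distribution $p_{V_0}$ on a finite set and, for each $v_0$, a pure state $|\psi_{v_0}\rangle_{A_1A_2}$ and finite POVMs $\{L_k(v_k,x_k|v_0)\}_{v_k,x_k}$ on $A_k$, $k=1,2$.

Thus $V_k$ is now an outcome of the measurement. The classical variables have the joint distribution

$$p_{V_0}(v_0)\,\langle\psi_{v_0}|L_1(v_1,x_1|v_0)\otimes L_2(v_2,x_2|v_0)|\psi_{v_0}\rangle\,W(y|x_1,x_2).\tag{3}$$

Entropies that involve $A_2$ refer to the state in which only Alice 1 has measured,

$$\sum_{v_0,v_1,x_1}p_{V_0}(v_0)\,|v_0,v_1,x_1\rangle\langle v_0,v_1,x_1|\otimes{\rm Tr}_{A_1}\big[L_1(v_1,x_1|v_0)\,\psi_{v_0}\big].$$

Entropies that involve $A_1$ are defined symmetrically.

## IV. Main Results

### A. Inner Bound

Let $\mathcal R^*(W)$ be the closure of the union, over all configurations, of the nonnegative pairs satisfying

$$R_k\le H(V_k|V_0A_{\bar k})-H(V_k|V_0V_{\bar k}Y),\qquad k=1,2,\tag{4}$$

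$$R_1+R_2\le H(V_1|V_0A_2)+H(V_2|V_0A_1)-H(V_1V_2|V_0Y).\tag{5}$$

**Theorem 2.** For every MAC,

$$\mathcal R_{\rm ET}(W)\subseteq\mathcal R^*(W)\subseteq\mathcal C_{\rm ET}(W).$$

For a configuration with constant $V_0$, any entanglement rate $\theta>H(A_1)_\psi$ suffices.

The proof is in Section V. The first inclusion is strict in Examples 1 and 3.

*Remark 2.* The right-hand side of (5) is at most the sum of the two right-hand sides in (4). It is therefore an achievable sum rate whenever all three are nonnegative. For constant $V_0$ and $V_k=X_k$, the bounds read

$$\begin{aligned}R_k&\le I(X_k;X_{\bar k}Y)-I(X_k;A_{\bar k}),\\ R_1+R_2&\le I(X_1X_2;Y)+I(X_1;X_2)-I(X_1;A_2)-I(X_2;A_1).\end{aligned}\tag{6}$$

If $X_k$ comes from a measurement in an orthonormal basis, the conditional states of $A_{\bar k}$ are pure. In that case $I(X_k;A_{\bar k})=H(A_1)_\psi$.

### B. Outer Bound

Given a configuration, draw a *copy* $\tilde X_k$ from $p_{X_k|V_0V_{\bar k}X_{\bar k}}$, conditionally independent of all other variables given $(V_0,V_{\bar k},X_{\bar k})$. Consider the nonnegative pairs that satisfy, for $k=1,2$ and for *every* pair of functions $Z_1=f_1(X_1)$ and $Z_2=f_2(X_2)$,

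$$R_k\le H(Z_k|V_0A_{\bar k})+I(X_k;Y|V_0Z_kX_{\bar k}),\tag{7}$$

$$R_1+R_2\le H(Z_1|V_0A_2)+H(Z_2|V_0A_1)+I(X_1X_2;Y|V_0Z_1Z_2),\tag{8}$$

$$R_1+R_2\le I(X_1X_2;Y|V_0\tilde X_k).\tag{9}$$

Let $\mathcal O^*(W)$ be the closure of the union of these sets over all configurations.

**Theorem 3.** For every MAC,

$$\mathcal C_{\rm ET}(W)\subseteq\mathcal O^*(W)\subseteq\mathcal O_{\rm ET}(W).$$

The proof is in Section VI. The second inclusion is strict in Example 1.

### C. A Capacity Theorem

**Definition 3.** A MAC has *visible headers* $Z_k=f_k(X_k)$ if two conditions hold.

1. The pair $(Z_1,Z_2)$ is a function of $Y$.
2. There are distributions $q_k(\cdot|z_k)$ on $f_k^{-1}(z_k)$ with the following property. For each $(z_1,z_2)$, their product maximizes each of $I(X_1;Y|X_2)$, $I(X_2;Y|X_1)$ and $I(X_1X_2;Y)$ over all joint distributions on $f_1^{-1}(z_1)\times f_2^{-1}(z_2)$.

The three maxima are denoted by $c_1(z_1,z_2)$, $c_2(z_1,z_2)$ and $c_{12}(z_1,z_2)$.

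For instance, each input may consist of a header that Bob receives intact and a payload. The payloads may pass through erasure or modulo-additive channels whose noise law depends arbitrarily on both headers.

**Theorem 4.** For a MAC with visible headers, $\mathcal R^*(W)=\mathcal C_{\rm ET}(W)=\mathcal O^*(W)$. This region is the closure of the set of nonnegative pairs with

$$\begin{aligned}R_k&\le H(Z_k|V_0A_{\bar k})+\mathbb E\,c_k(Z_1,Z_2),\qquad k=1,2,\\ R_1+R_2&\le H(Z_1|V_0A_2)+H(Z_2|V_0A_1)+\mathbb E\,c_{12}(Z_1,Z_2),\end{aligned}\tag{10}$$

for some $p_{V_0}$, pure states $\psi_{v_0}$ and POVMs $\{L_k(z_k|v_0)\}_{z_k}$.

The proof is in Section VII.

### D. When Entanglement Helps

Let $p_1p_2$ attain $C(W)$, and let $Q$ be the resulting output distribution. Put

$$d(x_1,x_2)=D\big(W(\cdot|x_1,x_2)\,\|\,Q\big),\qquad\sigma^2={\rm Var}_{p_1p_2}\,d(X_1,X_2).$$

**Theorem 5.**

(a) If $\sigma>0$, then $C_{\rm ET}(W)>C(W)$. Moreover, as $\theta\to0$,

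$$C_{\rm ET}(W,\theta)\ge C(W)+(2\sigma-o(1))\sqrt{\frac{\theta}{\log(1/\theta)}}.$$

(b) If $p_1p_2$ has full support, then $C_{\rm ET}(W)>C(W)$ if and only if $C_{\rm joint}(W)>C(W)$.

The proof is in Section VIII.

### E. Computability

**Theorem 6.** No algorithm, given a MAC $W$ with rational transition probabilities and a rational $\delta>0$, returns a number within $\delta$ of $C_{\rm ET}(W)$.

The proof is in Section IX. It combines Theorem 3 with ${\rm MIP}^*={\rm RE}$ [19].

*Remark 3.* The undecidability result of [2] concerns exact attainment of a rate by finite-dimensional single-letter strategies. Theorem 6 concerns approximation of the operational capacity, so it needs a converse for all block codes. Mestel [20] used [19] to prove uncomputability in a different model, that of covert channels.

### F. Examples

All three examples use the state $\sqrt{1-\lambda}|00\rangle+\sqrt\lambda|11\rangle$, with the Pauli $\mathsf X$ observable measured on each qubit. The outcomes $Z_1,Z_2\in\{\pm1\}$ are each uniform, and

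$$\mathbb E[Z_1Z_2]=2\sqrt{\lambda(1-\lambda)},\qquad I(Z_k;A_{\bar k})=h(\lambda).\tag{11}$$

**Example 1** (Binary adder channel). Let $X_k\in\{\pm1\}$ and $Y=(X_1+X_2)/2$. The largest sum rate in $\mathcal R_{\rm ET}$ is the unassisted value $3/2$, as shown in the appendix. The largest sum rate in $\mathcal O_{\rm ET}$ is the cut-set value $\log3$. We claim that

$$1.5099\le C_{\rm ET}(W)\le1.5541.\tag{12}$$

For the lower bound, take $V_k=X_k=Z_k$. Then $H(X_k|A_{\bar k})=1-h(\lambda)$, $H(X_k|X_{\bar k}Y)=0$, and

$$H(X_1X_2|Y)=\Pr(X_1\ne X_2)=\tfrac12-\sqrt{\lambda(1-\lambda)}.$$

The right-hand side of (5) is thus

$$\tfrac32+\sqrt{\lambda(1-\lambda)}-2h(\lambda).$$

At $\lambda=2^{-11}$, the square root exceeds $0.02209$, while $2h(\lambda)\le2\lambda\log(e/\lambda)<0.01216$. This proves the lower bound, with entanglement rate $0.0061$.

For the upper bound, take any configuration. Put $\rho=\mathbb E[X_1X_2]$, $q=\Pr(Y\ne0)=(1+\rho)/2$ and $\mu=\mathbb E[X_1|V_0V_2X_2]$. By (9), $R_1+R_2\le H(Y|\tilde X_1)$. If $q<1/2$, this is at most $h(q)+q<3/2$.

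Suppose that $q\ge1/2$. The definition of the copy and the Cauchy–Schwarz inequality give

$$\mathbb E[\tilde X_1X_2]=\mathbb E[\mu X_2]=\rho,\qquad\mathbb E[\tilde X_1X_1]=\mathbb E[\mu^2]\ge\rho^2.$$

Hence $\mathbb E[\tilde X_1Y]\ge\rho q$, which means that $\Pr(\tilde X_1Y=1\mid Y\ne0)\ge q$. It follows that

$$H(Y|\tilde X_1)\le H(\tilde X_1\cdot Y)\le(1+q)\,h(q).$$

The tangent to $h$ at $3/5$ gives $h(q)\le\log\frac{15}4-(1+q)\log\frac32$. Maximizing the resulting quadratic in $1+q$ yields

$$R_1+R_2\le\frac{(\log\frac{15}4)^2}{4\log\frac32}<1.5541.$$

*Remark 4.* The proof of (9) uses only that the transmitters cannot signal to each other. The upper bound in (12) therefore holds for any non-signaling correlation between them. The value $\log3$ achieved in [8] thus requires that Bob share the resource.

**Example 2** (Gaussian MAC). Let $Y=X_1+X_2+G_0$, with $G_0\sim\mathcal N(0,1)$ and constraints $\|x_k^n\|^2\le nP_k$, where $P_k>0$. Write $P=P_1+P_2$. We claim that for all sufficiently small $\lambda>0$,

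$$C_{\rm ET}\ge\frac12\log(1+P)+\frac{4\log e}{\pi}\,\frac{\sqrt{P_1P_2}}{1+P}\sqrt{\lambda(1-\lambda)}-2h(\lambda)>\frac12\log(1+P).\tag{13}$$

Take $V_k=X_k=Z_k|G_k|$, where $G_k\sim\mathcal N(0,P_k)$ is private randomness. Then $X_k\sim\mathcal N(0,P_k)$ and $I(X_k;A_{\bar k})=h(\lambda)$. The product of the input marginals produces the output $Q=\mathcal N(0,1+P)$. By data processing, $D(p_Y\|Q)\le I(X_1;X_2)$. Hence (1) gives

$$I(X_1X_2;Y)+I(X_1;X_2)\ge\frac12\log(1+P)+\frac{\log e}{1+P}\,\mathbb E[X_1X_2].$$

Since $\mathbb E[X_1X_2]=\frac2\pi\sqrt{P_1P_2}\,\mathbb E[Z_1Z_2]$, the sum bound in (6) is at least the middle expression in (13). The individual bounds are positive for small $\lambda$. Indeed, they equal $\frac12\log(1+P_k)$ at $\lambda=0$, and mutual information is lower semicontinuous under convergence in distribution.

To apply Theorem 2, approximate $|G_k|$ in distribution by positive, finite-valued variables with second moment below $P_k$, and quantize $Y$ ever more finely. The penalties $h(\lambda)$ do not change. By lower semicontinuity, the other terms in (6) lose nothing in the limit. The power constraints are handled in Remark 5 below.

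**Example 3** (No fixed number of letters suffices). For $0<\eta\le1$, let $W_\eta$ have inputs $X_1=(Z_1,B)$ and $X_2=Z_2$, where $Z_k\in\{\pm1\}$ and $B$ is a bit. The output is $(Z_1,Z_2,\hat B)$. If $Z_1=Z_2$, then $\hat B=B$ with probability $\eta$. In all other cases $\hat B$ is an erasure.

This channel has visible headers, with $c_1=c_{12}=\eta\mathbf 1\{z_1=z_2\}$ and $c_2=0$. By Theorem 4 and (11),

$$\begin{aligned}C_{\rm ET}(W_\eta)&=\sup_{\psi,L_1,L_2}\big[H(Z_1|A_2)+H(Z_2|A_1)+\eta\Pr(Z_1=Z_2)\big]\\&\ge2+\tfrac\eta2+\eta\sqrt{\lambda(1-\lambda)}-2h(\lambda).\end{aligned}$$

For small $\lambda$, this exceeds $2+\eta/2$. In contrast, the appendix shows that for every $\ell\le2/\eta$, the largest sum rate in $\frac1\ell\mathcal R_{\rm ET}(W_\eta^\ell)$ is $2+\eta/2=C(W_\eta)$. So even on these fixed alphabets, the regularized formula needs arbitrarily many letters to detect any gain, whereas (10) is exact with one.

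## V. Proof of Theorem 2 (Inner Bound)

For the first inclusion, take a scheme in the union defining $\mathcal R_{\rm ET}$, with POVMs $L_k(x_k|v_0,v_k)$. Purify its state, give the purifying system to Alice 1, and set

$$L_k(v_k,x_k|v_0)=p_{V_k|V_0}(v_k|v_0)\,L_k(x_k|v_0,v_k).$$

Then $H(V_k|V_0A_{\bar k})=H(V_k|V_0)$, and $V_1,V_2$ are independent given $V_0$. Thus (4)–(5) reduce to (2).

### A. Steering Lemma

An outcome that is nearly uniform, and nearly independent of the other party's system, can be turned into an input. The lemma below, which adapts the argument of [14], says that both parties can do this at once.

**Lemma 7.** Let $|\Psi\rangle_{A_1A_2}$ be a pure state. For $k=1,2$, let $\{\Lambda_k(\kappa,x)\}$ be a POVM on $A_k$ whose first outcome $K_k$ lies in $[1:N_k]$. Let $\omega_{K_kA_{\bar k}}$ be the state after only $A_k$ is measured, and put

$$\epsilon_k=\tfrac12\big\|\omega_{K_kA_{\bar k}}-\pi_{K_k}\otimes\Psi_{A_{\bar k}}\big\|_1.$$

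Then there are POVMs $\{F_k(x|\kappa)\}_x$ on $A_k$ such that the distributions

$$\langle\Psi|\Lambda_1(\kappa_1,x_1)\otimes\Lambda_2(\kappa_2,x_2)|\Psi\rangle\quad\text{and}\quad\frac{\langle\Psi|F_1(x_1|\kappa_1)\otimes F_2(x_2|\kappa_2)|\Psi\rangle}{N_1N_2}$$

are within total variation distance $\sqrt{2\epsilon_1}+\sqrt{2\epsilon_2}$.

*Proof.* Put $T_{k,\kappa}=\sum_x|x\rangle\otimes\sqrt{\Lambda_k(\kappa,x)}$. Let $\omega_{k,\kappa}$ be the marginal on $A_{\bar k}$ of the unnormalized vector $T_{k,\kappa}|\Psi\rangle$, so that $\omega_{K_kA_{\bar k}}=\sum_\kappa|\kappa\rangle\langle\kappa|\otimes\omega_{k,\kappa}$. By Uhlmann's theorem, there is an isometry $U_{k,\kappa}:A_k\to X_kA_k$ with

$$\langle\Psi|U_{k,\kappa}^\dagger T_{k,\kappa}|\Psi\rangle=\big\|\sqrt{\omega_{k,\kappa}}\sqrt{\Psi_{A_{\bar k}}}\big\|_1.$$

Define the isometries

$$T_k=\sum_\kappa|\kappa\rangle\otimes T_{k,\kappa},\qquad U_k=N_k^{-1/2}\sum_\kappa|\kappa\rangle\otimes U_{k,\kappa}.$$

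The overlap $\langle\Psi|U_k^\dagger T_k|\Psi\rangle$ is the root fidelity of $\omega_{K_kA_{\bar k}}$ and $\pi_{K_k}\otimes\Psi_{A_{\bar k}}$. It is at least $1-\epsilon_k$, by the Fuchs–van de Graaf inequality. Hence $\|(T_k-U_k)|\Psi\rangle\|\le\sqrt{2\epsilon_k}$. Now write

$$T_1\otimes T_2-U_1\otimes U_2=(T_1-U_1)\otimes T_2+U_1\otimes(T_2-U_2).$$

Since $T_2$ and $U_1$ preserve norms, the unit vectors $(T_1\otimes T_2)|\Psi\rangle$ and $(U_1\otimes U_2)|\Psi\rangle$ differ in norm by at most $\sqrt{2\epsilon_1}+\sqrt{2\epsilon_2}$. This also bounds their trace distance. Measuring $K_1X_1K_2X_2$ on the two vectors gives the stated distributions, with $F_k(x|\kappa)=U_{k,\kappa}^\dagger(|x\rangle\langle x|\otimes\mathbb 1)U_{k,\kappa}$. ∎

### B. Achievability Proof

We use two standard facts about uniformly random functions.

- *Privacy amplification* [21]. Let $\omega_{VB}$ be a classical-quantum state and let $r<H(V|B)$. If $K=b(V^n)$ for a random $b:\mathcal V^n\to[1:2^{nr}]$, then $\mathbb E_b\|\omega_{KB^n}-\pi_K\otimes\omega_B^{\otimes n}\|_1\to0$.
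- *Slepian–Wolf coding* [22, Ch. 10]. Let $(V_1^n,V_2^n,U^n)$ be i.i.d., and bin $V_1^n$ and $V_2^n$ independently at random at rates $r_1$ and $r_2$. Suppose that $r_k>H(V_k|V_{\bar k}U)$ and $r_1+r_2>H(V_1V_2|U)$. Then both sequences can be recovered from $U^n$ and the bin indices, with vanishing expected error probability.

Fix a configuration and a pair satisfying (4)–(5). If $R_2=0$, then data processing gives

$$R_1\le H(V_1|V_0V_2X_2)-H(V_1|V_0V_2X_2Y)\le I(X_1;Y|X_2).$$

This rate is achievable without entanglement, by fixing the best symbol $x_2$. The case $R_1=0$ is symmetric.

Otherwise, lower both rates slightly, so that (4)–(5) are strict. Set $R_k'=H(V_k|V_0A_{\bar k})-R_k-\delta$. For small $\delta>0$,

$$R_k+R_k'<H(V_k|V_0A_{\bar k}),\tag{14}$$

$$R_k'>H(V_k|V_0V_{\bar k}Y),\qquad R_1'+R_2'>H(V_1V_2|V_0Y).\tag{15}$$

*1) Code construction.* Draw $v_0^n$ i.i.d. from $p_{V_0}$, and draw independent random functions

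$$b_k:\mathcal V_k^n\to[1:2^{nR_k}]\times[1:2^{nR_k'}].$$

These are known to all parties. The transmitters share $|\Psi\rangle=\bigotimes_i|\psi_{v_0[i]}\rangle$. Define the POVMs

$$\Lambda_k\big((m,s),x^n\big)=\sum_{v^n:\,b_k(v^n)=(m,s)}\ \bigotimes_{i=1}^nL_k\big(v[i],x[i]\,\big|\,v_0[i]\big).$$

Lemma 7, with $K_k=(M_k,S_k)$, provides POVMs $\{F_k(x^n|m,s)\}$ and distances $\epsilon_k$. Finally, draw $S_1$ and $S_2$ independently and uniformly, and reveal them to all parties.

*2) Encoder $k$.* To send $m_k$, Alice $k$ measures $\{F_k(\cdot|m_k,S_k)\}$ and transmits the outcome.

*3) Decoder.* Bob runs the Slepian–Wolf decoder with bin indices $(S_1,S_2)$ and side information $(v_0^n,Y^n)$, and obtains $(\hat v_1^n,\hat v_2^n)$. His estimate $\hat M_k$ is the first component of $b_k(\hat v_k^n)$.

*4) Analysis of the probability of error.* Consider an auxiliary *source experiment*. Each Alice measures $L_k$ letter by letter, obtains $(V_k^n,X_k^n)$, sets $(M_k,S_k)=b_k(V_k^n)$, and transmits $X_k^n$. This implements $\Lambda_k$. The letters are i.i.d. according to (3). By (15), Bob recovers $(V_1^n,V_2^n)$, and hence $(M_1,M_2)$, with expected error probability $\alpha_n\to0$.

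The error event is determined by $(M_1,S_1,M_2,S_2,Y^n)$, and the channel is the same in the source experiment and in the actual code. By Lemma 7 and Jensen's inequality, the expected error probability of the actual code is at most

$$\alpha_n+\sqrt{2\,\mathbb E\epsilon_1}+\sqrt{2\,\mathbb E\epsilon_2}.$$

Since $V_0$ is classical, the average of $\epsilon_k$ over $v_0^n$ is the trace distance in privacy amplification with $B=V_0A_{\bar k}$. Thus $\mathbb E\epsilon_k\to0$ by (14). Some realization of $(v_0^n,b_1,b_2,S_1,S_2)$ is therefore a code with vanishing error probability.

*5) Entanglement rate.* If $V_0$ is constant and $\theta>H(A_1)_\psi$, project $|\psi\rangle^{\otimes n}$ onto its typical Schmidt subspaces and normalize. These subspaces have dimension at most $2^{n\theta}$, and the state changes by a vanishing trace distance. Compressing the POVMs to these subspaces completes the proof. ∎

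*Remark 5.* Suppose that the inputs are real and $\mathbb EX_k^2<P_k$. In the source experiment, the event $\|X_k^n\|^2>nP_k$ has vanishing probability, so it may be included in the error event. An encoder who observes it sends zeros instead. The power constraints then hold with certainty.

## VI. Proof of Theorem 3 (Outer Bound)

With constant $f_1$ and $f_2$, the bounds (7)–(8) imply the cut-set bounds. This gives $\mathcal O^*\subseteq\mathcal O_{\rm ET}$.

Now take a sequence of codes with vanishing error probability and independent uniform messages. We may assume that $\Psi$ is pure, by giving a purifying system to Alice 1. Each code defines a configuration. Let $V_0$ be uniform on $[1:n]$, let $A_k=E_k$ and $\psi_i=\Psi$ for all $i$, and put

$$L_k\big((m_k,x_k^n),x\,\big|\,i\big)=2^{-nR_k}F_k(x_k^n|m_k)\,\mathbf 1\{x=x_k[i]\}.$$

Thus $V_k=(M_k,X_k^n)$, $X_k=X_k[V_0]$ and $Y=Y[V_0]$. Since $\sum_{x_k^n}F_k(x_k^n|m_k)=\mathbb 1$, the message $M_k$ is independent of $A_{\bar k}$, and hence of $V_{\bar k}$.

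Let $U^n$ be any sequence for which $(U^n,M_1,M_2)-(X_1^n,X_2^n)-Y^n$ is a Markov chain, and put $U=U[V_0]$. By Fano's inequality and memorylessness,

$$\begin{aligned}H(M_1M_2|U^n)&\le I(X_1^nX_2^n;Y^n|U^n)+n\varepsilon_n\\&\le nI(X_1X_2;Y|V_0U)+n\varepsilon_n,\end{aligned}\tag{16}$$

where $\varepsilon_n\to0$ does not depend on the choice of $U^n$.

### A. Entropy Bounds

For any $f_1$ and $f_2$,

$$\begin{aligned}nR_k=H(M_k|A_{\bar k})&\le H(Z_k^n|A_{\bar k})+H(M_k|Z_k^nA_{\bar k})\\&\le nH(Z_k|V_0A_{\bar k})+H(M_k|Z_k^nM_{\bar k}X_{\bar k}^n).\end{aligned}\tag{17}$$

The first line uses the chain rule and the nonnegativity of the conditional entropy of a classical register. The second uses strong subadditivity for the first term and data processing for the second.

The last term of (17) is at most $H(M_1M_2|Z_k^nX_{\bar k}^n)$. Applying (16) with $U=(Z_k,X_{\bar k})$ gives (7), up to $\varepsilon_n$.

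Next, add the two inequalities in (17). Their last terms sum to at most

$$H(M_1|Z_1^nZ_2^nM_2)+H(M_2|Z_1^nZ_2^n)=H(M_1M_2|Z_1^nZ_2^n).$$

Applying (16) with $U=(Z_1,Z_2)$ gives (8), up to $\varepsilon_n$.

### B. Copy Bound

Draw $\tilde X_1^n$ from $p_{X_1^n|V_2}(\cdot|V_2)$, using fresh randomness. The pair $(\tilde X_1^n,M_2)$ has the same law as $(X_1^n,M_2)$, so $\tilde X_1^n$ is independent of $M_2$. Also, $M_1$ is independent of $V_2$, and hence of $(M_2,\tilde X_1^n)$. Thus $M_1$, $M_2$ and $\tilde X_1^n$ are mutually independent, and

$$n(R_1+R_2)=H(M_1M_2|\tilde X_1^n).$$

The letter $\tilde X_1[V_0]$ is a copy in the sense of Section IV-B. Hence (16) gives (9) for $k=1$, up to $\varepsilon_n$. The case $k=2$ is symmetric.

The same configuration serves for all these bounds, and their right-hand sides are nonnegative. Therefore $\big((R_1-\varepsilon_n)^+,(R_2-\varepsilon_n)^+\big)\in\mathcal O^*(W)$. Letting $n\to\infty$ completes the proof. ∎

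## VII. Proof of Theorem 4 (Visible Headers)

Conditioned on $(V_0,Z_1,Z_2)=(v_0,z_1,z_2)$, the inputs lie in $f_1^{-1}(z_1)\times f_2^{-1}(z_2)$. The mutual informations in (7) and (8) are therefore at most $\mathbb Ec_k$ and $\mathbb Ec_{12}$, respectively. So $\mathcal O^*$ is contained in the region (10).

Conversely, fix the states and POVMs in (10). Let Alice $k$ measure $Z_k$, draw $X_k\sim q_k(\cdot|Z_k)$ privately, and set $V_k=X_k$. Since $Y$ determines both headers,

$$\begin{aligned}H(X_k|V_0A_{\bar k})&=H(Z_k|V_0A_{\bar k})+H(X_k|Z_k),\\ H(X_k|V_0X_{\bar k}Y)&=H(X_k|Z_k)-\mathbb Ec_k,\\ H(X_1X_2|V_0Y)&=H(X_1|Z_1)+H(X_2|Z_2)-\mathbb Ec_{12}.\end{aligned}$$

Substituting into (4)–(5) gives (10), so this region is contained in $\mathcal R^*$. The claim now follows from Theorems 2 and 3. ∎

## VIII. Proof of Theorem 5 (Entanglement Gain)

For part (a), restrict the input alphabets to the supports of $p_1$ and $p_2$. The partial derivative of $I(X_1X_2;Y)$ with respect to $p_1(x_1)$ equals $\sum_{x_2}p_2(x_2)d(x_1,x_2)$, up to an additive constant. By optimality, this sum does not depend on $x_1$. Its mean is $C(W)$, so it equals $C(W)$. The same holds with the users exchanged. Hence $g=(d-C(W))/\sigma$ satisfies

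$$\sum_{x_2}p_2(x_2)g(x_1,x_2)=\sum_{x_1}p_1(x_1)g(x_1,x_2)=0,\qquad\mathbb E_{p_1p_2}\,g^2=1.\tag{18}$$

Define

$$|\phi_k\rangle=\sum_x\sqrt{p_k(x)}\,|x\rangle,\qquad|\chi\rangle=\sum_{x_1,x_2}\sqrt{p_1(x_1)p_2(x_2)}\;g(x_1,x_2)\,|x_1,x_2\rangle.$$

By (18), $|\chi\rangle$ is a unit vector in $\phi_1^\perp\otimes\phi_2^\perp$. The state

$$|\psi\rangle=\sqrt{1-\lambda}\,|\phi_1\rangle|\phi_2\rangle+\sqrt\lambda\,|\chi\rangle$$

therefore has entanglement entropy

$$s_\lambda=h(\lambda)+\lambda H(A_1)_\chi=\lambda\log(1/\lambda)+O(\lambda).$$

Measure both systems in the standard basis, and set $V_k=X_k$. The input distribution is

$$p_\lambda=p_1p_2\,\big(\sqrt{1-\lambda}+\sqrt\lambda\,g\big)^2=p_1p_2\,\big(1+2\sqrt\lambda\,g+O(\lambda)\big).$$

Consequently, $\mathbb E_{p_\lambda}d=C(W)+2\sigma\sqrt\lambda+O(\lambda)$. Furthermore, $D(p_Y\|Q)\le D(p_\lambda\|p_1p_2)=O(\lambda)$, because relative entropy is at most $\log e$ times the chi-squared divergence. By (1), the sum bound in (6) is at least

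$$C(W)+2\sigma\sqrt\lambda-2s_\lambda-O(\lambda)=C(W)+(2\sigma-o(1))\sqrt\lambda.\tag{19}$$

As $\lambda\to0$, the individual bounds in (6) tend to $I(X_k;Y|X_{\bar k})$, evaluated under $p_1p_2$. Both limits are positive. Otherwise $W$, and hence $g$, would depend on only one input, and (18) would force $g=0$. By Remark 2, the sum rate (19) is achievable for small $\lambda$.

Fix $\beta<1$ and take $\lambda=\beta\theta/\log(1/\theta)$. Then $s_\lambda=(\beta+o(1))\theta<\theta$ for small $\theta$, so Theorem 2 applies at entanglement rate $\theta$. Letting $\beta\to1$ proves (a).

For part (b), Theorem 3 gives $C_{\rm ET}(W)\le C_{\rm joint}(W)$, which proves one direction. If the support is full and $\sigma=0$, then $d\equiv C(W)$, and (1) gives $C_{\rm joint}(W)=C(W)$. Hence $C_{\rm joint}(W)>C(W)$ implies $\sigma>0$, and (a) applies. ∎

## IX. Proof of Theorem 6 (Uncomputability)

The value of a two-player game is the supremum of its winning probability over finite-dimensional entangled strategies. By [19], one can compute from any Turing machine a finite game whose value is $1$ if the machine halts, and at most $1/2$ otherwise.

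Let $\mathcal Z_1$ and $\mathcal Z_2$ be the question sets, where we may assume that $N=|\mathcal Z_1||\mathcal Z_2|\ge2$. Declare all answers winning on question pairs of probability zero, and then make the questions uniform. The value of the new game is $1$ if the machine halts, and at most $1-\frac1{2N}$ otherwise.

Let $W$ be the MAC that [2] associates with this game. Each input $X_k$ consists of a question $Z_k$ and an answer. The output is $(Z_1,Z_2)$ if the inputs win, and is uniform on $\mathcal Z_1\times\mathcal Z_2$ if they lose. If the machine halts, then (2) with uniform $V_k=Z_k$ gives $C_{\rm ET}(W)=\log N$, by continuity of entropy.

Suppose that $C_{\rm ET}(W)>\log N-\delta$, where $0<\delta\le1/2$. By Theorem 3, some configuration satisfies (8) with $R_1+R_2>\log N-\delta$. Let $p_L$ be its probability of losing. With constant $f_k$, (8) gives $\log N-\delta\le(1-p_L)\log N$. Hence $p_L\le\delta$.

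Now let $f_k$ extract the question. Given the questions, $Y$ depends on the inputs only through the winning indicator. The last term of (8) is thus at most $h(\delta)$, and

$$\sum_{k=1}^2\big[\log|\mathcal Z_k|-H(Z_k|V_0A_{\bar k})\big]\le\xi,\qquad\xi=\delta+h(\delta).$$

Each bracket is the average over $v_0$ of $D(\omega_{Z_kA_{\bar k}}\|\pi_{Z_k}\otimes\omega_{A_{\bar k}})$. Apply Lemma 7 for each $v_0$, with $K_k=Z_k$ and the answer as the second outcome. Pinsker's inequality gives $\mathbb E\epsilon_k^2\le\xi/2$, and so $\mathbb E\sqrt{2\epsilon_k}\le(2\xi)^{1/4}$. For some $v_0$, the resulting POVMs form a strategy that loses on uniform questions with probability at most $\delta+2(2\xi)^{1/4}$.

From $N$, one can compute a rational $\delta$ for which this quantity is below $\frac1{2N}$. If the machine does not halt, it follows that $C_{\rm ET}(W)\le\log N-\delta$. An approximation of $C_{\rm ET}(W)$ to within $\delta/3$ would thus decide the halting problem. ∎

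## X. Summary and Discussion

### A. Summary

We have shown that

$$\mathcal R_{\rm ET}\subseteq\mathcal R^*\subseteq\mathcal C_{\rm ET}\subseteq\mathcal O^*\subseteq\mathcal O_{\rm ET}.$$

The first and last inclusions are strict already for the binary adder channel. The middle two are equalities for channels with visible headers. An entanglement gain does not require a channel designed around a game. It is enough that the divergence $d(x_1,x_2)$ varies on the support of an optimal product input.

### B. Unbounded Dimensions

As in [1], we have no bound on the dimensions of $A_1$ and $A_2$, including in Theorem 4. Theorem 6 shows that no characterization of the general capacity region can be evaluated algorithmically to a prescribed accuracy. It leaves open whether (10) can be so evaluated.

### C. Open Problems

We do not know whether $\mathcal R^*=\mathcal C_{\rm ET}$ for every MAC, and the sum capacities of the adder and Gaussian channels remain undetermined. Theorem 5 does not cover channels whose optimal product inputs all have $\sigma=0$ and incomplete support. It is also open whether the order $\sqrt{\theta/\log(1/\theta)}$ is optimal.

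## Appendix: The Earlier Inner Bound in Examples 1 and 3

Consider a scheme in the union defining $\mathcal R_{\rm ET}$. Fix $V_0=v_0$ and write $V=(V_1,V_2)$. For real functions $a(X_1)$ and $b(X_2)$, the mean $\mathbb E[a|V]$ depends only on $V_1$, and $\mathbb E[b|V]$ only on $V_2$. These means are independent, so

$${\rm Cov}(a,b)=\mathbb E\,{\rm Cov}(a,b\,|\,V).\tag{20}$$

The series $1-h\big(\frac{1+\mu}2\big)=\log e\sum_{j\ge1}\frac{\mu^{2j}}{2j(2j-1)}$ equals $1$ at $\mu=1$. It gives, for $|\mu|\le1$,

$$1-\mu^2\le h\Big(\frac{1+\mu}2\Big)\le1-\frac{\mu^2}2.\tag{21}$$

*Adder channel.* Let $\mu_k=\mathbb EX_k$, $\bar\mu=(\mu_1+\mu_2)/2$ and $\gamma={\rm Cov}(X_1,X_2)$. Swap $X_1$ and $X_2$ with probability $1/2$. The resulting pair has entropy $H(Y)+\Pr(Y=0)$, and each of its entries has mean $\bar\mu$. By (21) and $\mu_1\mu_2\le\bar\mu^2$,

$$H(Y)\le2-\bar\mu^2-\tfrac12(1-\mu_1\mu_2-\gamma)\le\tfrac32+\tfrac\gamma2.$$

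A variable in $[-1,1]$ with distribution $r$ has variance at most $2\sum_yr(y)(1-r(y))\le2H(r)$. Also, ${\rm Cov}(X_1,X_2|V)\le{\rm Var}(Y|V)$. Thus (20) gives $\gamma\le2H(Y|V)$, and $I(V;Y)\le3/2$.

*The channel $W_\eta^\ell$.* Let $\mathbf Z=(Z_1^\ell,Z_2^\ell)$, $\mu_{ki}=\mathbb EZ_k[i]$ and $\gamma_i={\rm Cov}(Z_1[i],Z_2[i])$. By (20) and (21),

$$\gamma_i\le\tfrac12\sum_{k}\mathbb E\,{\rm Var}(Z_k[i]\,|\,V)\le\tfrac12\sum_kH(Z_k[i]\,|\,V)\le H(\mathbf Z|V).$$

Given $\mathbf Z$, the payload passes through parallel erasure channels. Therefore

$$\begin{aligned}I(V;Y^\ell)&\le H(\mathbf Z)-H(\mathbf Z|V)+\eta\sum_i\Pr(Z_1[i]=Z_2[i])\\&\le\sum_i\Big[2-\frac{\mu_{1i}^2+\mu_{2i}^2}2+\frac\eta2(1+\mu_{1i}\mu_{2i}+\gamma_i)\Big]-H(\mathbf Z|V)\\&\le\ell\Big(2+\frac\eta2\Big)-\Big(1-\frac{\eta\ell}2\Big)H(\mathbf Z|V).\end{aligned}$$

For $\ell\le2/\eta$, this is at most $\ell(2+\eta/2)$.

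In both examples, averaging over $v_0$ preserves the bound, and independent uniform inputs attain it. ∎
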